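\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\MRP}{\operatorname{MRP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{General forms on monomial complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graded Artinian algebra has the maximal rank property (MRP) if multiplication by a general form of any degree has maximal rank. For linear forms this is the weak Lefschetz property, which Kyomuhangi, Marangone, Raicu and Reed characterized for monomial complete intersections in characteristic $p$ by inequalities on the exponents. We extend their criterion to forms of all degrees. The extended inequalities are always necessary. We prove that they are sufficient for every degree sequence in at most $p+1$ variables, and more generally whenever at most $p+1$ generators have degree greater than $p$. For each number of variables, this classifies the monomial complete intersections with MRP in all but finitely many characteristics. The main tool is a Frobenius descent for Hankel forms built from the coefficients of $1/f$.
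\end{abstract}

\maketitle

\section{Introduction}

Fix an infinite field $\kk$ of characteristic $p>0$. To $\ul{a}\in\ZZ^n_{\geq0}$ we attach the algebra
\[
M_{\ul{a}}=\kk[T_1,\ldots,T_n]/\langle T_1^{1+a_1},\ldots,T_n^{1+a_n}\rangle .
\]
A form $f$ of degree $d$ has \defi{maximal rank} on $M_{\ul{a}}$ if each map $\times f:(M_{\ul{a}})_e\to(M_{\ul{a}})_{e+d}$ is injective or surjective. For $1\leq D\leq\infty$, we say that $M_{\ul{a}}$ satisfies $\MRP_D$ if a general form of each degree $d\leq D$ has maximal rank. Thus $\MRP_1$ is the \defi{weak Lefschetz property (WLP)}, and $\MRP_\infty$ is the \defi{maximal rank property (MRP)} of Migliore and Mir\'o-Roig \cite{MM}. The strong Lefschetz property (SLP) asks in addition that $f$ can be taken to be a power of a linear form.

All these properties hold in characteristic zero \cite{stanley,watanabe}. In characteristic $p$, the sequences with SLP are listed in \cite{cook,LN,nick}. After partial results such as \cite{BK,KV,vraciu}, WLP was characterized by Kyomuhangi, Marangone, Raicu and Reed \cite{KMRR}, and independently by LaClair \cite{laclair}. Zanello and Zylinski \cite{ZZ} suggested that many algebras in characteristic $p$ should have MRP without SLP. The purpose of this paper is to extend the criterion of \cite{KMRR} from $D=1$ to every $D$.

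We use the notation of \cite{KMRR}. Throughout, $q$ denotes a power $p^k$ with $k\geq1$. The \defi{gap} of $\ul{m}\in\ZZ^n_{\geq0}$ is $g(\ul{m})=2\max(m_i)-|\ul{m}|$, where $|\ul{m}|=\sum m_i$. We let $g_+(\ul{m})$ be $\max(g(\ul{m}),0)$ when $|\ul{m}|$ is even, and $\max(g(\ul{m}),1)$ when it is odd. If $\ul{a}=\ul{r}+q\ul{m}$ with $m_i\geq0$ and $0\leq r_i\leq2q-1$, then $\ul{r}$ is a \defi{$q$-reduction} of $\ul{a}$, and $g_+(\ul{a};\ul{r})=g_+(\ul{m})$. Finally, $\theta_q(r)=\min(r,2q-2-r)$ for $0\leq r\leq2q-2$, and $\theta_q(2q-1)=-\infty$.

\begin{theorem}\label{thm:main}
Let $1\leq D\leq\infty$. If $M_{\ul{a}}$ satisfies $\MRP_D$, then for every $q$ and every $q$-reduction $\ul{r}$ of $\ul{a}$ we have
\begin{equation}\label{eq:CD}
\sum_{i=1}^n\theta_q(r_i)\leq\bigl(g_+(\ul{a};\ul{r})+2\bigr)q-2-\min\bigl(g_+(\ul{a};\ul{r}),D-1\bigr).
\end{equation}
The converse holds provided that
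\begin{equation}\label{eq:hyp}
\text{at most $p+1$ of the entries $a_i$ are $\geq p$.}
\end{equation}
In particular, it holds for all $\ul{a}$ when $p\geq n-1$.
\end{theorem}

We write $(C_D)$ for the system of inequalities \eqref{eq:CD}. By \cite[Theorem~1.2]{KMRR}, $(C_1)$ is equivalent to WLP for every $\ul{a}$, and we use this result in our proof. At the other end, the criterion $(C_\infty)$ for MRP reads
\[
\sum_{i=1}^n\theta_q(r_i)\leq\bigl(g_+(\ul{a};\ul{r})+2\bigr)(q-1).
\]
The difference between the two criteria can be made explicit. For a sequence $\ul{b}$, let $R_q(\ul{b})=\sum_i(b_i\bmod q)$ be the sum of the remainders of its entries.

\begin{definition}\label{def:bad}
Let $\ul{b}$ be obtained from $\ul{a}$ by deleting a largest entry.
\begin{enumerate}
\item $\ul{a}$ is \defi{overloaded at $q$} if $g(\ul{a})\geq0$ and $R_q(\ul{b})>(g(\ul{a})+2)(q-1)$. It is \defi{overloaded} if this happens for some $q$.
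\item $\ul{a}$ is \defi{exceptional} if $g(\ul{a})<0$, $2p$ divides $|\ul{a}|+2$, and $\ul{a}$ has exactly four nonzero entries, with remainders $p-1,p-1,p-1,1$ modulo $p$ in some order.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:explicit}
Assume \eqref{eq:hyp}. Then $M_{\ul{a}}$ has MRP if and only if it has WLP and $\ul{a}$ is neither overloaded nor exceptional. If WLP holds and MRP fails, then the least degree of a general form without maximal rank is $g(\ul{a})+2$ in the overloaded case, and $2$ in the exceptional case.
\end{theorem}

\begin{example}
For $p\geq3$, the sequence $(2p-1,2p-1,2p-1,1)$ has WLP by \cite[Example~1.3]{KMRR}. It is exceptional, so no quadric has maximal rank.

Now let $p\geq5$, and list the two-element subsets of $\{1,2,3,4\}$ as $P_0,\ldots,P_5$, with $1\notin P_0$. Set $b_i=(p-1)\sum_{k:\,i\in P_k}p^k$ and $\ul{a}=(|\ul{b}|,\ul{b})$. Then $g(\ul{a})=0$ and $R_q(\ul{b})=2(\min(q,p^6)-1)$, so $M_{\ul{a}}$ has MRP. Adding $1$ to the first two entries of $\ul{a}$ preserves WLP, but gives a sequence overloaded at $p$.
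\end{example}

The delicate sequences are those in which the largest entry is close to the sum of the others. When $g(\ul{a})\geq0$, our method also applies without \eqref{eq:hyp} in a range of degrees.

\begin{theorem}\label{thm:any-n}
For any $\ul{a}$ with $g(\ul{a})\geq0$ and any $D\leq g(\ul{a})+p+3$, the algebra $M_{\ul{a}}$ satisfies $\MRP_D$ if and only if $(C_D)$ holds.
\end{theorem}

We expect Theorem~\ref{thm:main} to be true without \eqref{eq:hyp}, but we have not proved this. The hypothesis enters in two places: the last case of Proposition~\ref{prop:hankel}, and the last case of Proposition~\ref{prop:pair}.

The proof first degenerates $M_{\ul{a}}$, two variables at a time, to reduce to $g(\ul{a})\geq0$. In that case maximal rank amounts to the nondegeneracy of a Hankel form whose entries are Taylor coefficients of $1/f$. We show that its radical lies in the radical of the same form for exponents about $p$ times smaller. Differentiating with respect to generic coefficients to extract $p$-th powers is an idea from the anisotropy method \cite{PP,APP,KLS}. In odd characteristic that method usually reaches only $1/p$ of the socle degree (see \cite{AKOPP}). Here we reach the middle degree by differentiating along multiples of the radical itself. These directions preserve the radical, as in the work of Gordan and Noether on vanishing Hessians \cite{GN}.

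\medskip
\noindent{\bf Organization.} Section~\ref{sec:prelim} reformulates the inequalities and describes the degeneration. Section~\ref{sec:descent} treats the Hankel forms. The theorems above are proved in Section~\ref{sec:char}. In Section~\ref{sec:constant} we deduce that WLP and MRP are equivalent for constant degree sequences, for all $n$ and $p$.

\section{Preliminaries}\label{sec:prelim}

This section collects the numerical facts that we need, and a degeneration that replaces $M_{\ul{a}}$ by smaller monomial complete intersections.

\subsection{Conventions}
Permuting the entries of $\ul{a}$, or inserting or deleting zeros, affects neither $\MRP_D$ nor $(C_D)$. The algebra $M_{\ul{a}}$ is Gorenstein with socle degree $s=|\ul{a}|$, and its Hilbert function is symmetric and unimodal. By duality, a form $f$ of degree $d$ has maximal rank if and only if
\begin{equation}\label{eq:inj}
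\times f\text{ is injective on }(M_{\ul{a}})_e\text{ whenever }2e+d\leq s.
\end{equation}
The kernel is an ideal and the socle lies in degree $s$, so it suffices to check the largest such $e$. The condition is open in $f$, so it suffices to find one form that satisfies it. If WLP holds, then $T_1+\cdots+T_n$ has maximal rank \cite[Proposition~2.2]{MMN}.

\subsection{Gaps and reductions}
Let $\chi_m=z^m+z^{m-2}+\cdots+z^{-m}$ and $\chi_{\ul{m}}=\prod\chi_{m_i}$. The Clebsch--Gordan rule $\chi_m\chi_{m'}=\chi_{m+m'}+\chi_{m+m'-2}+\cdots+\chi_{|m-m'|}$ expresses $\chi_{\ul{m}}$ as a sum of terms $\chi_k$. The multiplicities are two-row Kostka numbers, so \cite[Corollary~2.2]{KMRR} says that
\begin{equation}\label{eq:gplus}
g_+(\ul{m})=\min\{k:\chi_k\text{ occurs in }\chi_{\ul{m}}\}.
\end{equation}

Fix $q$. For any $\ul{m}\in\ZZ^n_{\geq0}$, put $r_i=a_i-qm_i$ and
\[
t_i=\min(r_i,2q-2-r_i)=q-1-|a_i+1-q(m_i+1)|,\qquad \Theta(\ul{a};\ul{m})=\sum_it_i.
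\]
We call $\ul{m}$ \defi{reduced} if all $t_i\geq0$. Reduced vectors correspond to the $q$-reductions for which $\sum\theta_q(r_i)$ is finite, and this sum is then $\Theta(\ul{a};\ul{m})$. If some $t_i<0$, we can change $m_i$ by one, keeping it nonnegative, so that $t_i$ increases by $q$. This changes $g_+(\ul{m})$ by one. Hence $(C_\infty)$ is equivalent to
\begin{equation}\label{eq:Cinf}
\Theta(\ul{a};\ul{m})\leq(g_+(\ul{m})+2)(q-1)\quad\text{for all }q\text{ and all }\ul{m}\in\ZZ^n_{\geq0}.
\end{equation}

We say that a reduced vector is \defi{$x$-standard} if $r_x\geq q-1$, and $r_i\leq q-1$ for $i\neq x$. There is exactly one such vector when $a_x\geq q-1$, and it satisfies
\begin{equation}\label{eq:standard}
\Theta(\ul{a};\ul{m})=\Bigl(m_x-\sum_{i\neq x}m_i+2\Bigr)q-2-\Bigl(a_x-\sum_{i\neq x}a_i\Bigr).
\end{equation}

\begin{lemma}\label{lem:walk}
Let $\ul{m}$ be reduced with $g_+(\ul{m})\geq1$. Suppose that no reduced $\ul{m}'$ has $g_+(\ul{m}')=g_+(\ul{m})-1$ and $\Theta(\ul{a};\ul{m}')\geq\Theta(\ul{a};\ul{m})-(q-2)$. Then one of the following holds.
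\begin{enumerate}
\item $g(\ul{m})\geq1$, and $\ul{m}$ is $x$-standard, where $m_x=\max(m_i)$.
\item $g(\ul{m})\leq-1$, and for each $i$ either $r_i=q-1$ or $a_i\leq q-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r_i\geq q$ we may raise $m_i$ by one. If $r_i\leq q-2$ and $m_i\geq1$ we may lower it by one. Either move gives a reduced vector and decreases $\Theta$ by at most $q-2$. When $g(\ul{m})\geq1$, lowering $m_x$ or raising any other entry decreases $g_+$ by one. These moves are therefore impossible, which gives (1). Otherwise $|\ul{m}|$ is odd and $g(\ul{m})\leq-1$. Every move then changes $g_+$ from $1$ to $0$, so no move is possible, which gives (2).
\end{proof}

\subsection{Merging two variables}\label{subsec:merge}
The following construction is an instance of the central simple modules of Harima and Watanabe \cite{HW}. Choose two entries of $\ul{a}$, which we label $a_1\geq a_2\geq1$; they need not be the largest ones. Put $u=T_1+T_2$ and $y=T_2$, and write $M_{(a_1,a_2)}=\kk[u,y]/I$. Let $J$ be the initial ideal of $I$ for the reverse lexicographic order with $y>u$. The monomials outside $J$ are the $y^iu^t$ with $0\leq i\leq a_2$ and $0\leq t<\lambda_i$, for some $\lambda_0\geq\cdots\geq\lambda_{a_2}\geq1$.

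Consider a maximal run $\lambda_\kappa=\cdots=\lambda_{\kappa+l-1}=c$ of equal values. We call
\[
\ul{a}'=(c-1,l-1,a_3,\ldots,a_n)
\]
a \defi{piece} of $\ul{a}$ for the chosen pair, and $\kappa$ its \defi{shift}. The pair is \defi{rigid} if some power $Q$ of $p$ satisfies $a_2<Q$ and $Q\mid a_1+1$.

\begin{lemma}\label{lem:merge}
With this notation, the following hold.
\begin{enumerate}
\item Every piece satisfies $c+l+2\kappa=a_1+a_2+2$, $c-l\geq a_1-a_2$ and $l\leq a_2+1$. It has no more entries $\geq p$ than $\ul{a}$ does.
\item If the pair is not rigid, then $\dim M_{\ul{a}'}<\dim M_{\ul{a}}$ for every piece.
\item If $a_1$ and $a_2$ add without carrying in base $p$, then the piece with shift $0$ has $l=1$.
\item If $M_{\ul{a}}$ has WLP, then so does every $M_{\ul{a}'}$.
\item If a general form of degree $d$ has maximal rank on every $M_{\ul{a}'}$, then the same is true on $M_{\ul{a}}$.
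\end{enumerate}
\end{lemma}

\begin{proof}
The initial ideal of $I+\langle u^t\rangle$ is $J+\langle u^t\rangle$ for all $t$ \cite[Proposition~15.12]{eisenbud}. A finite graded $\kk[u]$-module is determined by the Hilbert functions of its quotients by the powers of $u$. Therefore
\begin{equation}\label{eq:blocks}
M_{(a_1,a_2)}\simeq\kk[u,y]/J\simeq\bigoplus_{i=0}^{a_2}\bigl(\kk[u]/\langle u^{\lambda_i}\rangle\bigr)(-i)
\end{equation}
as graded $\kk[u]$-modules.

(1) Gorenstein duality sends a summand of length $c$ generated in degree $i$ to one generated in degree $a_1+a_2+1-c-i$. This reflection must preserve the interval $[\kappa,\kappa+l-1]$, which gives the equality. The two inequalities follow from $\kappa+l\leq a_2+1$. For the last claim, we have $l-1\leq a_2$, and if $a_1<p$ then $u^p=0$, so $c-1<p$.

(2) The dimensions of the pieces add up to $\dim M_{\ul{a}}$. If there is only one piece, then $c=a_1+1$ and $u^{a_1+1}=0$. Thus $p\mid\binom{a_1+1}{i}$ for $0<i\leq a_2$. If $Q$ is the largest power of $p$ dividing $a_1+1$, then $p\nmid\binom{a_1+1}{Q}$, so $Q>a_2$ and the pair is rigid.

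(3) Here $u^{a_1+a_2}=\binom{a_1+a_2}{a_1}T_1^{a_1}T_2^{a_2}\neq0$, so $\lambda_0=a_1+a_2+1$. Now apply (1).

By (1) we have $|\ul{a}'|=s-2\kappa$. Hence the range of degrees in \eqref{eq:inj} is the same for $M_{\ul{a}}$ and for each $M_{\ul{a}'}(-\kappa)$.

(4) Let $\ell=u+T_3+\cdots+T_n$. By \eqref{eq:blocks}, $M_{\ul{a}}$ is the direct sum of the $M_{\ul{a}'}(-\kappa)$ as a graded $\kk[\ell]$-module. So \eqref{eq:inj} for $\ell$ passes to every piece.

(5) The algebra $\kk[u,y]/J\otimes M_{(a_3,\ldots,a_n)}$ is filtered by the ideals $\langle y^\kappa\rangle$, with quotients $M_{\ul{a}'}(-\kappa)$. A general form of degree $d$ is therefore injective on it in the degrees \eqref{eq:inj}. This algebra is a flat limit of algebras isomorphic to $M_{\ul{a}}$ \cite[Theorem~15.17]{eisenbud}, and injectivity is an open condition.
\end{proof}

\section{Frobenius descent for Hankel forms}\label{sec:descent}

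In this section we treat the sequences with $g(\ul{a})\geq0$. We write them as $\ul{a}=(a,\ul{b})$, where $\ul{b}\in\ZZ^N_{\geq0}$ and $a\geq|\ul{b}|$, and we set
\[
\delta=g(\ul{a})+2=a-|\ul{b}|+2.
\]
Thus $M_{\ul{a}}=B[x]/\langle x^{a+1}\rangle$, where $B=M_{\ul{b}}$ has variables $y_1,\ldots,y_N$.

For a power series $G$ in the $y_i$, let $[G]_{\ul{b}}$ be the coefficient of $y_1^{b_1}\cdots y_N^{b_N}$. A polynomial $f(y)$ with $f(0)\neq0$ defines a \defi{Hankel form} $(u,v)\mapsto[uv/f]_{\ul{b}}$ on $B$. Let $P(\ul{b},d,j)$ be the following statement:
\begin{center}
for a general $f$ of degree $\leq d$, the Hankel form is nondegenerate on $B_{\leq j}$.
\end{center}
It is vacuously true for $j<0$.

\begin{lemma}\label{lem:translate}
Let $\ul{a}=(a,\ul{b})$ be as above.
\begin{enumerate}
\item If $d<\delta$, then $x^d$ has maximal rank on $M_{\ul{a}}$.
\item If $d=\delta+2j$ with $j\geq0$, then a general form of degree $d$ has maximal rank if and only if $P(\ul{b},d,j)$ holds. In this case a general form of degree $d+1$ has maximal rank as well.
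\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $x^d$ is injective in degree $e$ when $e+d\leq a$. If $d<\delta$, this follows from $2e+d\leq s$, which proves (1).

For (2), put $e=(s-d)/2=|\ul{b}|-j-1$. If $e<0$, both assertions are trivially true. Otherwise, setting $x=1$ identifies $(M_{\ul{a}})_e$ with $B_{\leq e}$, and $(M_{\ul{a}})_{e+d}$ with the vector space $B/B_{\leq j}$. A general form becomes a unit $f$ of $B$, and the kernel of $\times f$ is isomorphic to
\[
\{u\in B_{\leq j}:u/f\in B_{\leq e}\}.
\]
Since $B_{\leq e}$ is the orthogonal complement of $B_{\leq j}$ for the pairing $[uv]_{\ul{b}}$, this is the radical of the Hankel form on $B_{\leq j}$. Finally, if a form $F$ of degree $d$ is injective in degree $e$, then $xF$ is injective in degree $e-1$.
\end{proof}

We next prove two nondegeneracy results. The first is independent of the characteristic. We write $\ul{b}^-=(b_1,\ldots,b_{N-1},b_N-1)$.

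\begin{lemma}\label{lem:few}
If $d\geq N+j$, then $P(\ul{b},d,j)$ holds.
\end{lemma}

\begin{proof}
We use induction on $|\ul{b}|$. We may assume that $j\geq0$ and $b_N\geq1$, the case $\ul{b}=0$ being clear. Let $\ul{b}^\circ=(b_1,\ldots,b_{N-1})$ and $y=y_N$. Take $f=(y-t)h$, with $t\in\kk^\times$ and $h$ general of degree $\leq d-1$. Identifying each algebra with the span of its nonzero monomials, we have
\[
B_{\leq j}=(M_{\ul{b}^\circ})_{\leq j}\oplus(y-t)\cdot(M_{\ul{b}^-})_{\leq j-1}.
\]
With $u,v$ running through the appropriate monomials, the Gram matrix is
\[
\begin{pmatrix}
-\sum_{i=0}^{b_N}t^{-i-1}[y^iuv/h]_{\ul{b}}&[uv/h]_{\ul{b}}\\[2pt]
[uv/h]_{\ul{b}}&[(y-t)uv/h]_{\ul{b}}
\end{pmatrix}.
\]
Multiply the first block row by $-t^{b_N+1}$ and set $t=0$. The result is block triangular. Its diagonal blocks are the Hankel form of $h|_{y=0}$ on $(M_{\ul{b}^\circ})_{\leq j}$, and that of $h$ on $(M_{\ul{b}^-})_{\leq j-1}$. Both are nondegenerate by induction, so the Gram determinant is nonzero for general $t$.
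\end{proof}

The second result is the descent.

\begin{lemma}\label{lem:descent}
Let $j\geq0$ and $\ul{b}=\ul{r}+p\ul{b}'$, where $\ul{r},\ul{b}'\in\ZZ^N_{\geq0}$ and $|\ul{r}|\leq(p-1)(d-2j)$. Suppose that $P(\ul{b}',d,j)$ holds. Then $P(\ul{b},d,j)$ holds in each of the following cases.
\begin{enumerate}
\item $b'_i\geq j$ for all $i$.
\item $b'_i\geq j$ for all $i<N$, $b_N\geq1$, and $P(\ul{b}^-,d,j-1)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=\sum_{|\gamma|\leq d}c_\gamma y^\gamma$ have indeterminate coefficients, and let $K=\kk(c_\gamma)$. Let $V$ be the space of polynomials of degree $\leq j$ over $K$, and set
\[
U=\{u\in V:[uv/f]_{\ul{b}}=0\text{ for all }v\in V\}.
\]
We must show that $U$ maps to zero in $M_{\ul{b}}\otimes K$. A polynomial $w=\sum w_\gamma y^\gamma\in K[y]$ of degree $\leq d$ gives a derivation $\partial_w=\sum w_\gamma\,\partial/\partial c_\gamma$ of $K$. It acts on $K[[y]]$ coefficientwise, preserves $V$, and satisfies $\partial_wf=w$.

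We claim that for $1\leq i\leq p$,
\begin{equation}\label{eq:powers}
[u_1\cdots u_i\,w/f^i]_{\ul{b}}=0\quad\text{if }u_1,\ldots,u_i\in U\text{ and }\deg w\leq j+(i-1)(d-j).
\end{equation}
For $i=1$ this is the definition of $U$. For $i=2$, apply $\partial_w$ to $[u_1u_2/f]_{\ul{b}}=0$. The terms containing $\partial_wu_1$ or $\partial_wu_2$ vanish because these lie in $V$, and what is left is $-[u_1u_2w/f^2]_{\ul{b}}$.

Now let $z=u'w'$, with $u'\in U$ and $\deg w'\leq d-j$. For $u\in U$ and a monomial $v\in V$, applying $\partial_z$ to $[uv/f]_{\ul{b}}=0$ gives
\[
[(\partial_zu)\,v/f]_{\ul{b}}=[uu'w'v/f^2]_{\ul{b}}=0,
\]
by the case $i=2$. Hence $\partial_zU\subseteq U$. Suppose that \eqref{eq:powers} holds for some $2\leq i<p$. Take $w$ to be a monomial, and apply $\partial_z$ with $z=u_{i+1}w'$. The terms in which one of $u_1,\ldots,u_i$ is differentiated vanish by \eqref{eq:powers}, so
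\[
i\cdot[u_1\cdots u_{i+1}\,ww'/f^{i+1}]_{\ul{b}}=0.
\]
Since $i\neq0$ in $\kk$, and the products $ww'$ span the polynomials of degree $\leq j+i(d-j)$, the claim follows.

For $v\in V$, the hypothesis on $\ul{r}$ gives $\deg(y^{\ul{r}}v^p)\leq j+(p-1)(d-j)$. So for $u\in U$, the case $i=p$ of \eqref{eq:powers} yields
\[
0=[y^{\ul{r}}(uv/f)^p]_{\ul{b}}=\bigl([uv/f]_{\ul{b}'}\bigr)^p.
\]
By $P(\ul{b}',d,j)$, we conclude that $u\in\langle y_1^{1+b'_1},\ldots,y_N^{1+b'_N}\rangle$. In case (1) this forces $u=0$, as $\deg u\leq j$. In case (2) it forces $u=y_Nu'$, where $\deg u'\leq j-1$ and $[u'v/f]_{\ul{b}^-}=0$ for all $v\in V$. Then $u'$ vanishes in $M_{\ul{b}^-}\otimes K$, so $u$ vanishes in $M_{\ul{b}}\otimes K$.
\end{proof}

Descent needs the entries of $\ul{b}$ to be large compared with $j$. We remove the small entries by merging.

\begin{proposition}\label{prop:hankel}
Let $\delta\geq2$ and $j\geq0$, and suppose that $R_q(\ul{b})\leq\delta(q-1)$ for all $q$. Assume that
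\begin{center}
\textup{(a)} at most $p+2$ entries of $\ul{b}$ are $\geq p$,\qquad or\qquad \textup{(b)} $2j\leq p+1$.
\end{center}
Then $P(\ul{b},d,j)$ holds for $d=\delta+2j$.
\end{proposition}

\begin{proof}
We use induction on $\dim M_{\ul{b}}$, for all $\delta$ and $j$ at once. Each reduction below preserves (a) and (b). Assume that $b_1\geq\cdots\geq b_N\geq1$. By Lemma~\ref{lem:few} we may also assume that $N-1\geq\delta+j$. Put
\[
\tau=\left\lfloor\frac{\delta(p-1)-R_p(\ul{b})}{p}\right\rfloor,\qquad\text{so that }0\leq\tau\leq\delta-1.
\]
Let $\ul{b}^0$ have entries $\lfloor b_i/p\rfloor$. Since $R_{pq}(\ul{b})=R_p(\ul{b})+pR_q(\ul{b}^0)$, we have
\begin{equation}\label{eq:b0}
R_q(\ul{b}^0)\leq\delta(q-1)+\tau\quad\text{for all }q.
\end{equation}

We first describe the effect of merging a non-rigid pair $(b_i,b_N)$ in the sequence $(|\ul{b}|+\delta-2,\ul{b})$. In a piece with shift $\kappa$, the parameters $\delta$ and $j$ become $\delta+2\kappa$ and $j-\kappa$. Each $R_q$ grows by at most $2(q-1)$, so the pieces with $\kappa\geq1$ are covered by induction or by Lemma~\ref{lem:translate}(1). In the piece with $\kappa=0$, the pair becomes $(b_i+t,b_N-t)$ with $0\leq t\leq b_N$. For this piece:
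\begin{itemize}
\item $R_q$ does not grow if $q>b_N$.
\item $R_p$ changes by a multiple of $p$, and the new pair contributes at most $2p-2$ to it. So $R_p$ grows by at most $p$. It does not grow if $t=b_N$, or if the old pair contributes at least $p-1$.
\end{itemize}
If this piece still satisfies $R_q\leq\delta(q-1)$ for all $q$, we are done by induction and Lemmas~\ref{lem:merge} and~\ref{lem:translate}.

\smallskip\noindent
\emph{Case 1: $b_N<p$, or $b_N<p^2$ and $\tau\geq1$.} By the above, any non-rigid pair $(b_i,b_N)$ will do. Let $Q$ be the least power of $p$ exceeding $b_N$. If all these pairs were rigid, then $b_i\equiv-1\pmod Q$ for $i<N$. This would give $R_Q(\ul{b})>(N-1)(Q-1)\geq\delta(Q-1)$, a contradiction.

\smallskip
From now on $b_N\geq p$. Under (a) this gives $\delta+j\leq p+1$. Under either hypothesis we have $j\leq p-1$.

\smallskip\noindent
\emph{Case 2: $b_N\geq p^2$.} All entries of $\ul{b}^0$ exceed $j$. Starting from $\ul{b}^0$, repeat the following step $\tau$ times: among the entries exceeding $j$, choose one of least $p$-adic valuation and subtract $1$ from it. At any time at most $\tau\leq\delta-1<N$ entries equal $j$, so the step is possible. Fix $q$. If the chosen entry is not divisible by $q$, the step lowers $R_q$ by one. Otherwise all entries exceeding $j$ are divisible by $q$, and after the step
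\[
R_q\leq(\delta-1)j+q-1\leq\delta(q-1).
\]
By \eqref{eq:b0}, the resulting sequence $\ul{b}'$ has $R_q(\ul{b}')\leq\delta(q-1)$ for all $q$, so $P(\ul{b}',d,j)$ holds by induction. Moreover $b'_i\geq j$ for all $i$, and $|\ul{b}-p\ul{b}'|=R_p(\ul{b})+p\tau\leq\delta(p-1)$. Lemma~\ref{lem:descent}(1) applies.

\smallskip\noindent
\emph{Case 3: $\tau=0$ and $b_{N-1}\geq pj$.} By \eqref{eq:b0} and induction, $P(\ul{b}^0,d,j)$ holds. Since $R_q(\ul{b}^-)\leq(\delta+2)(q-1)$, so does $P(\ul{b}^-,d,j-1)$. Lemma~\ref{lem:descent}(2) applies with $\ul{b}'=\ul{b}^0$.

\smallskip\noindent
\emph{Case 4: $b_{N-1}<pj$.} Then $b_N<p^2$, and $k=\lfloor b_N/p\rfloor$ satisfies $1\leq k\leq j-1$. We claim that
\[
(b_i\bmod p^2)<p(p-k)\quad\text{for some }i<N.
\]
Under (b) we can take $i=N-1$, since $j+k\leq p$. Under (a), failure of the claim would give
\[
R_{p^2}(\ul{b})\geq p(\delta+j)(p+1-j)=p\bigl(\delta p+\delta+j(p+1-\delta-j)\bigr)>\delta p^2,
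\]
which is impossible. For this $i$ we have $b_i\not\equiv-1\pmod{p^2}$, so the pair $(b_i,b_N)$ is not rigid. Either the last digits of $b_i$ and $b_N$ add up to at least $p$, or the two numbers add without carrying, in which case $t=b_N$ by Lemma~\ref{lem:merge}(3). In both situations no $R_q$ grows in the piece with shift $0$.
\end{proof}

\section{The characterization of MRP}\label{sec:char}

We now prove the theorems stated in the Introduction. What remains is the necessity of $(C_D)$, and the reduction of the case $g(\ul{a})<0$ to Section~\ref{sec:descent}.

\subsection{Necessity of the inequalities}
For $d=1$, the Frobenius construction below is the one used in \cite{laclair}; see also \cite{vraciu}.

\begin{proposition}\label{prop:necessary}
If $M_{\ul{a}}$ satisfies $\MRP_D$, then $(C_D)$ holds.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:CD} fails for some $q$ and some reduced $\ul{m}$. Put $g=g_+(\ul{m})$ and $d=\min(g+1,D)$, so that $\Theta(\ul{a};\ul{m})\geq(g+2)q-d$. Let $f$ be any form of degree $d$.

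The dimension of $(M_{\ul{m}})_e$ is the coefficient of $z^{2e-|\ul{m}|}$ in $\chi_{\ul{m}}$. By \eqref{eq:gplus}, the coefficients of $z^{-g},z^{2-g},\ldots,z^g$ are equal, and that of $z^{g+2}$ is smaller. So $f$ kills a nonzero element of $M_{\ul{m}}$ of degree $(|\ul{m}|+g)/2+1-d$. Represent it by a form $w$, and set
\[
W=w^q\prod_iT_i^{\max(0,\,r_i-q+1)}.
\]
Since $r_i-q+1\leq\max(0,r_i-q+1)\leq r_i$, we have $f^qW=0$ and $W\neq0$ in $M_{\ul{a}}$. Hence $f$ kills a nonzero element $f^kW$ with $k\leq q-1$. Using $2\max(0,r_i-q+1)=r_i-t_i$, we find that its degree $e$ satisfies
\[
2e+d\leq2\deg W+2d(q-1)+d=s+(g+2)q-d-\Theta(\ul{a};\ul{m})\leq s.
\]
By \eqref{eq:inj}, $f$ does not have maximal rank.
\end{proof}

\subsection{Comparing the criteria for WLP and MRP}

\begin{lemma}\label{lem:compare}
Let $\ul{a}$ be any sequence.
\begin{enumerate}
\item Suppose that $\ul{a}$ is overloaded at $q$, with largest entry $a_x$. Then the $x$-standard vector has $g_+(\ul{m})=m_x-\sum_{i\neq x}m_i\geq1$, and it violates $(C_D)$ for all $D\geq g(\ul{a})+2$.
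\item Suppose that $\ul{a}$ is exceptional. Then for $q=p$ the vector $m_i=\lfloor a_i/p\rfloor$ has $g_+(\ul{m})=1$, and it violates $(C_D)$ for all $D\geq2$.
\item If $(C_1)$ holds and $(C_\infty)$ fails, then $\ul{a}$ is overloaded or exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vector exists because $a_x\geq R_q(\ul{b})>q-1$. Put $\delta=g(\ul{a})+2$ and $g=m_x-\sum_{i\neq x}m_i$. By \eqref{eq:standard},
\[
(g+2)q-\delta=\Theta(\ul{a};\ul{m})\geq R_q(\ul{b})>\delta q-\delta.
\]
Hence $g\geq\delta-1\geq1$. For $D\geq\delta$, the right side of \eqref{eq:CD} is then at most $(g+2)q-\delta-1$.

(2) We have $s=p|\ul{m}|+3p-2$, so $|\ul{m}|$ is odd. If $g(\ul{m})\geq3$, then $g(\ul{a})>0$, which is false. So $g_+(\ul{m})=1$, while $\Theta(\ul{a};\ul{m})=3p-2>3p-3$.

(3) Choose $q$ and a reduced $\ul{m}$ violating \eqref{eq:Cinf}, with $g=g_+(\ul{m})$ minimal. Then $g\geq1$ by $(C_1)$, and Lemma~\ref{lem:walk} applies by minimality.

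In its first case, $\Theta(\ul{a};\ul{m})=(g+2)q-\delta$ with $\delta=a_x-\sum_{i\neq x}a_i+2$. Condition $(C_1)$ gives $\delta\geq2$, so $\delta=g(\ul{a})+2$. The failure of \eqref{eq:Cinf} gives $\delta\leq g+1$. Therefore
\[
R_q(\ul{b})=\Theta(\ul{a};\ul{m})-t_x\geq(g+1)q+1-\delta>\delta(q-1),
\]
and $\ul{a}$ is overloaded.

In its second case, $g=1$, so $\Theta(\ul{a};\ul{m})=3q-2$. Since $g(\ul{m})<0$, at least three $m_i$ are positive, and for them $r_i=q-1$. Every nonzero entry of $\ul{a}$ has $t_i=r_i\geq1$. So there are exactly four nonzero entries, and their $r_i$ are $q-1,q-1,q-1,1$. It follows that $s+2=q(|\ul{m}|+3)$ is divisible by $2q$, and that $g(\ul{a})\leq qg(\ul{m})+q-1<0$. Thus $\ul{a}$ is exceptional.
\end{proof}

\subsection{Choosing two variables to merge}
In this subsection we assume that
\begin{equation}\label{eq:setting}
\text{all }a_i\geq1,\qquad g(\ul{a})<0,\qquad(C_\infty)\text{ holds}.
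\end{equation}
Then $n\geq3$, and $M_{\ul{a}}$ has WLP by \cite[Theorem~1.2]{KMRR}. The pieces of $\ul{a}$ inherit WLP, but they may fail $(C_\infty)$, so the pair has to be chosen with care. We call an entry $a_i$ \defi{full} if $p\mid a_i+1$.

\begin{lemma}\label{lem:balanced}
Assume \eqref{eq:setting}.
\begin{enumerate}
\item If a reduced $\ul{m}$ with $g_+(\ul{m})\geq1$ gives equality in \eqref{eq:Cinf}, then for each $i$ either $r_i=q-1$ or $a_i\leq q-2$.
\item Suppose that $q$ divides some $a_i+1$, and divides $a_i+1$ whenever $a_i\geq q$. Then at least three entries are $\geq q$.
\item If $n\geq4$, then at most two entries are full.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma~\ref{lem:walk} applies, by \eqref{eq:Cinf}. Its first case would give $\Theta(\ul{a};\ul{m})>(g_+(\ul{m})+2)q-2$, by \eqref{eq:standard} and $g(\ul{a})<0$. So its second case holds.

For the other two parts, let $a_x$ be a largest entry, suppose that $a_x\geq q-1$, and let $\ul{m}$ be $x$-standard. The same use of \eqref{eq:standard} shows that $m_x<\sum_{i\neq x}m_i$.

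(2) Here $q\mid a_x+1$, so $m_i=\lfloor a_i/q\rfloor$ for all $i$ and $m_x=\max(m_i)$. Hence at least three $m_i$ are positive.

(3) Suppose that three entries are full, and take $q=p$. Since $m_i\leq m_x+1$ for all $i$, we have $g_+(\ul{m})\leq1$. The three full entries contribute $3(p-1)$ to $\Theta(\ul{a};\ul{m})$. So $g_+(\ul{m})=1$, equality holds in \eqref{eq:Cinf}, and $t_i=0$ for the other entries. But (1) gives $t_i\geq1$ for all $i$, so $n=3$.
\end{proof}

\begin{lemma}\label{lem:edge}
Assume \eqref{eq:setting}, and label a pair $a_1\geq a_2$ as in Section~\ref{subsec:merge}. Suppose that at most one of $a_3,\ldots,a_n$ is full, and that a piece $\ul{a}'=(c-1,l-1,a_3,\ldots,a_n)$ fails $(C_\infty)$. Then $n\geq4$, and there is a $q$ such that
\[
q\mid c,\qquad q\mid l,\qquad a_1+1\equiv\pm(a_2+1)\pmod q.
\]
If no entry of $\ul{a}$ is full, then in addition $g(\ul{a}')=0$ and $\ul{a}'$ is overloaded at $q$.
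\end{lemma}

\begin{proof}
By Lemma~\ref{lem:merge}(4), $\ul{a}'$ satisfies $(C_1)$, so it is overloaded or exceptional. Let $q$ and $\ul{m}'=(\mu-1,\nu-1,\ul{m}'')$ be the violation given by Lemma~\ref{lem:compare}(1) or (2). Put
\[
g=g_+(\ul{m}')\geq1,\qquad\rho=|c-q\mu|+|l-q\nu|,\qquad S=a_1+a_2+2,\qquad\Delta=a_1-a_2.
\]
Recall that $\Delta\leq c-l$ and $c+l\leq S$. We claim that some $k\geq1$ satisfies
\begin{equation}\label{eq:k}
g_+(k-1,\ul{m}'')\leq g-1\quad\text{and}\quad\max(qk-S,\Delta-qk)\leq\max(0,\rho-1).
\end{equation}
There are three possibilities.
\begin{itemize}
\item $\ul{a}'$ is overloaded, with largest entry among $a_3,\ldots,a_n$. Take $k=\mu+\nu$, so that $qk=c+l+\rho$. Then \eqref{eq:k} holds, because $g(\ul{a})<0\leq g(\ul{a}')$ forces $c+l<S$.
\item $\ul{a}'$ is overloaded, with largest entry $c-1$. Take $k=\mu-\nu$, so that $qk=c-l-\rho$. This time $g(\ul{a})<0\leq g(\ul{a}')$ forces $\Delta<c-l$.
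\item $\ul{a}'$ is exceptional. It has at least three full entries, so $p$ divides $c$ and $l$, and $\rho=0$. Since $g=1$, the term $\chi_0$ occurs in $\chi_1\chi_{\ul{m}'}$. Hence it occurs in $\chi_{k-1}\chi_{\ul{m}''}$ for some term $\chi_{k-1}$ of $\chi_1\chi_{\mu-1}\chi_{\nu-1}$. Then $\mu-\nu\leq k\leq\mu+\nu$, so $\Delta\leq qk\leq S$.
\end{itemize}

Choose $k_+\in\{k+1,k+3,\ldots\}$ nearest to $S/q$, and $k_-\in\{k-1,k-3,\ldots,1-k\}$ nearest to $\Delta/q$. Let $n_1=(k_++k_-)/2$ and $n_2=(k_+-k_-)/2$, which are positive integers. By \eqref{eq:k},
\begin{align*}
E&:=|a_1+1-qn_1|+|a_2+1-qn_2|\\
&\phantom{:}=\max(|S-qk_+|,|\Delta-qk_-|)\leq q+\max(0,\rho-1).
\end{align*}
The term $\chi_{k-1}$ occurs in $\chi_{n_1-1}\chi_{n_2-1}$. By \eqref{eq:gplus}, the vector $\ul{m}=(n_1-1,n_2-1,\ul{m}'')$ therefore has $g_+(\ul{m})\leq g-1$. Since \eqref{eq:Cinf} holds for $\ul{m}$ and fails for $\ul{m}'$, we get
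\begin{align*}
(g+1)(q-1)&\geq(g_+(\ul{m})+2)(q-1)\geq\Theta(\ul{a};\ul{m})\\
&=\Theta(\ul{a}';\ul{m}')+\rho-E\geq(g+2)(q-1)+1+\rho-E.
\end{align*}
Thus $E\geq q+\rho$. This forces $\rho=0$, $E=q$, and equality throughout. In particular $q$ divides $c$, $l$, and one of $S,\Delta$. The entries $a_3,\ldots,a_n$ contribute $g(q-1)+1\geq q$ to $\Theta(\ul{a}';\ul{m}')$, so there are at least two of them.

Suppose finally that no entry of $\ul{a}$ is full. Then $\ul{a}'$ is not exceptional, so it is overloaded at $q$. Both summands of $E$ lie in $[1,q-1]$, so $\ul{m}$ is reduced and $r_2\neq q-1$. Also $a_2\geq l-1\geq q-1$. Lemma~\ref{lem:balanced}(1) now gives $g_+(\ul{m})=0$. Hence $g=1$ and $\Theta(\ul{a}';\ul{m}')=3q-2$, and \eqref{eq:standard} shows that $g(\ul{a}')=0$.
\end{proof}

\begin{proposition}\label{prop:pair}
Assume \eqref{eq:setting} and \eqref{eq:hyp}. Then there is a non-rigid pair all of whose pieces satisfy $(C_\infty)$.
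\end{proposition}

\begin{proof}
Order the entries so that $a_1\geq\cdots\geq a_n$. The pair $(a_1,a_2)$ is not rigid, by Lemma~\ref{lem:balanced}(2). If $n=3$, it has the required property by Lemma~\ref{lem:edge}. So assume that $n\geq4$.

Suppose that some entry is full. By Lemma~\ref{lem:balanced}(3) there are one or two such entries. Let $Q$ be the least power of $p$ exceeding all the entries that are not full. If every pair with exactly one full entry were rigid, then $Q$ would divide $a_i+1$ for every full $a_i$. Lemma~\ref{lem:balanced}(2) would then produce three full entries. So some pair with exactly one full entry is not rigid. The congruence in Lemma~\ref{lem:edge} fails for it, so all its pieces satisfy $(C_\infty)$.

Suppose now that no entry is full, so that no pair is rigid. Assume for a contradiction that for each $i<n$, the pair $(a_i,a_n)$ has a piece failing $(C_\infty)$. Let $c_i,l_i,q_i$ be given by Lemma~\ref{lem:edge}. We have $a_n+1\geq l_1\geq p$ and $a_n$ is not full, so all entries are $\geq p$. By \eqref{eq:hyp} we get $n\leq p+1$, and hence $p\nmid n-2$.

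Each of these pieces has gap $0$, so one of its entries is the sum of the others. We determine which one. Put $\sigma=a_2+\cdots+a_{n-1}$.
\begin{itemize}
\item Let $i=1$. Since $l_1\geq2$, we have $(c_1-1)+(l_1-1)>a_1-a_n$. As $n\geq4$, each of $a_2,\ldots,a_{n-1}$ is then smaller than the sum of the other entries of the piece. So the entry in question is $c_1-1$, and $\sigma=c_1-l_1\equiv0\pmod{q_1}$.
\item Let $2\leq i<n$. Then $c_i-1<a_i+a_n\leq a_1+\sigma-a_i$, so the entry in question is $a_1$. Thus $a_1=c_i+l_i-2+\sigma-a_i$, and $a_i\equiv\sigma-a_1-2\pmod{q_i}$.
\end{itemize}
Let $q=\min(q_i)$. Then $a_2,\ldots,a_{n-1}$ are congruent to each other modulo $q$, and their sum is divisible by $q$. Since $p\nmid n-2$, each of them is divisible by $q$. Now take $i$ with $q_i=q$. Apart from its largest entry, the corresponding piece has at most two entries not divisible by $q$. So it is not overloaded at $q$, contrary to Lemma~\ref{lem:edge}.
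\end{proof}

\subsection{The proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:necessary}. For the converse, assume \eqref{eq:hyp}. We first show that $(C_\infty)$ implies MRP, by induction on $\dim M_{\ul{a}}$.

If $g(\ul{a})\geq0$, then $\ul{a}$ is not overloaded, by Lemma~\ref{lem:compare}(1). MRP follows from Proposition~\ref{prop:hankel}(a) and Lemma~\ref{lem:translate}. If $g(\ul{a})<0$, delete the zero entries and choose a pair as in Proposition~\ref{prop:pair}. Its pieces satisfy $(C_\infty)$. By Lemma~\ref{lem:merge}(1),(2), they satisfy \eqref{eq:hyp} and have smaller dimension. So they have MRP, and Lemma~\ref{lem:merge}(5) gives MRP for $M_{\ul{a}}$.

It remains to treat the case where $(C_D)$ holds and $(C_\infty)$ fails. For $D=1$ we quote \cite[Theorem~1.2]{KMRR}. For $D\geq2$, Lemma~\ref{lem:compare} shows that $\ul{a}$ is overloaded and $D<g(\ul{a})+2$. Lemma~\ref{lem:translate}(1) then gives $\MRP_D$.
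\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The first assertion combines Theorem~\ref{thm:main} with Lemma~\ref{lem:compare}. The same two results show that maximal rank fails in some degree $\leq g(\ul{a})+2$ in the overloaded case, and $\leq2$ in the exceptional case. It does not fail earlier, by Lemma~\ref{lem:translate}(1) and by WLP respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any-n}]
By Proposition~\ref{prop:necessary} and Lemma~\ref{lem:translate}(1), we may assume that $(C_D)$ holds and that $D\geq\delta=g(\ul{a})+2$. Then $\ul{a}$ is not overloaded. Each degree between $\delta$ and $D$ is $\delta+2j$ or $\delta+2j+1$ with $2j\leq p+1$. Now apply Proposition~\ref{prop:hankel}(b) and Lemma~\ref{lem:translate}(2).
\end{proof}

\section{MRP for constant degree sequences}\label{sec:constant}

When all the exponents are equal, WLP already implies \eqref{eq:hyp}. The classification of WLP by Brenner--Kaid \cite{BK} and Kustin--Vraciu \cite{KV} is therefore also a classification of MRP.

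\begin{corollary}
For all $n$, $a$ and $p$, the algebra $M_{(a,\ldots,a)}$ has MRP if and only if it has WLP.
\end{corollary}

\begin{proof}
Assume that $a\geq1$ and that WLP holds. By \cite{KV} (see also \cite[Section~5]{KMRR}), $n\geq4$ forces $p\geq3$, and $n\geq5$ forces $na\leq2p-2$. So either $n\leq p+1$ or $a<p$, and \eqref{eq:hyp} holds. A constant exceptional sequence would have $n=4$ and $p=2$, which is excluded. Finally, $g(\ul{a})\geq0$ only for $n\leq2$, and then $R_q(\ul{b})\leq q-1$, so $\ul{a}$ is not overloaded. Theorem~\ref{thm:explicit} gives MRP.
\end{proof}

\end{document}
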